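\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\mathrm{\acute et}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Torsion in de Rham and crystalline cohomology}
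\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the de Rham torsion of a smooth proper scheme over a ramified $p$-adic ring from both sides in terms of its crystalline and \'etale torsion. This proves one half of a conjecture of Abhinandan and Youcis, and we disprove the other half.
\end{abstract}

\maketitle

\section{Introduction}

This note is about how much crystalline cohomology knows of the integral de Rham cohomology of a lift when there are no divided powers. Let $k$ be a perfect field of characteristic $p>0$ with ring of Witt vectors $W$. Let $K$ be a totally ramified extension of $W[1/p]$ of degree $e$ with uniformizer $\pi$. Fix a smooth proper $\cO_K$-scheme $X$ and an integer $i$. We denote by $\ell_\et$, $\ell_\dR$, $\ell_\cris$ the lengths of the torsion submodules of
\[
H^i_\et(X_{\overline K},\Z_p),\qquad H^i_\dR(X/\cO_K),\qquad H^i_\cris(X_k/W),
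\]
and we normalize them by $\lambda_\et=\ell_\et$, $\lambda_\dR=\ell_\dR/e$, $\lambda_\cris=\ell_\cris$.

If $e\le p-1$, then $(\pi)$ has divided powers, the second group is the base change of the third, and $\lambda_\dR=\lambda_\cris$. Kerz and Tamme \cite{KT} derive this independence of the lift from the fact that smooth algebras lift uniquely up to coherent homotopy. Their homotopies are families over open discs and exist for every $e$. The divided powers are needed in order to integrate along them.

For $e\ge p$ the two groups still agree after inverting $p$ \cite{BO}, and one knows that $\lambda_\et\le\lambda_\cris$ \cite{BMS1} and $\lambda_\et\le \lambda_\dR$ \cite[\S 7]{CK}. \v{C}esnavi\v{c}ius and Koshikawa asked whether $\lambda_\dR$ and $\lambda_\cris$ can differ \cite[Question~7.13]{CK}. Abhinandan and Youcis showed that they can, and conjectured that always
\begin{equation}\label{eq:alpha}
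\ell_\cris\le \ell_\dR\le e\cdot\ell_\cris
\end{equation}
\cite[Conjecture~$\alpha$]{AY}. Our aim is to decide both inequalities and to find the right comparison. It involves the Herbrand function of $K$ in the normalization
\[
h(r)=\sum_{\pi'}\min\{v(\pi-\pi'),\,r\},\qquad c_K=h\Bigl(\frac1{p-1}\Bigr),
\]
where $v(p)=1$ and $\pi'$ runs through the $e$ conjugates of $\pi$ over $W[1/p]$. This function is concave and strictly increasing, with $h(0)=0$ and $h(1/e)=1$.

\begin{thm}\label{thm:main}
Assume $e\ge p-1$. For every $X$ and every $i$ we have
\[
\frac{p-1}{e}\,(\lambda_\cris-\lambda_\et)\ \le\ \lambda_\dR-\lambda_\et\ \le\ c_K\,(\lambda_\cris-\lambda_\et).
\]
In particular, $(p-1)\,\ell_\cris\le\ell_\dR\le e\,c_K\,\ell_\cris$.
\end{thm}

So the first inequality in \eqref{eq:alpha} holds for every $K$, and $\lambda_\dR=\lambda_\et$ if and only if $\lambda_\cris=\lambda_\et$. For $p\nmid e$ one has $c_K=1+\frac1{p-1}-\frac1e$, whereas $c_K\ge n$ for $\pi=p^{1/p^n}$. The second inequality in \eqref{eq:alpha} would amount to replacing $c_K$ by $1$. This is not possible.

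\begin{thm}\label{thm:examples}
Assume that $k$ is algebraically closed.
\begin{enumerate}
\item For every $K$ with $e\ge p$ there is a smooth projective surface over $\cO_K$ with $\ell_\et=0$, $\ell_\cris=1$ and $\ell_\dR=p$ in degree $2$.
\item For every $p$ there are a field $K$ with $e=2p$ and a smooth projective surface over $\cO_K$ with $\ell_\et=0$, $\ell_\cris=1$ and $\ell_\dR\ge 3p-1>e$ in degree $2$.
\item Let $K$ be any field with $e\ge 2p$, and set $b=\lfloor \frac{e+2}{p+1}\rfloor\geq 2$. There are a smooth projective $\cO_K$-scheme and a degree in which
\[
\lambda_\cris-\lambda_\et=p\qquad\text{and}\qquad \lambda_\dR-\lambda_\et\ge p\cdot h(b/e)>p .
\]
\end{enumerate}
\end{thm}

Thus the second inequality in \eqref{eq:alpha} fails for surfaces, and it fails over every $K$ with $e\ge 2p$ and algebraically closed residue field. For each such $K$ both constants in Theorem~\ref{thm:main} have the right size. By (1), the constant on the left is optimal up to the factor $p/(p-1)$. By (3) and the concavity of $h$, the one on the right is optimal up to the factor $e/((p-1)b)$. This factor is at most $9/2$ and tends to $(p+1)/(p-1)$ as $e\to\infty$. In particular, $c_K$ cannot be replaced by any constant independent of $K$.

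The idea is to regard the length of the torsion as a function on the open unit disc, with values $\lambda_\cris$ at $0$, $\lambda_\dR$ at $\pi$ and $\lambda_\et$ at the boundary. This function is superharmonic, and it is constant on the discs around $0$ and $\pi$ on which divided powers exist. Theorem~\ref{thm:main} is then an inequality of Harnack type. For Theorem~\ref{thm:examples} we convert the divisibility of an algebraic cycle class into torsion, and we use finite flat group schemes to produce classes that are more divisible at $\pi$ than at $0$.

We do not determine the exact optimal constants, nor whether the second inequality in \eqref{eq:alpha} holds for $p\le e<2p$. As the examples in (3) have \'etale torsion, we also leave open whether the quotient $\lambda_\dR/\lambda_\cris$ itself is bounded.

The closest earlier work is \cite{AY}, where \eqref{eq:alpha} is approached through the $u$-power torsion of Breuil--Kisin cohomology. That torsion is studied by Li--Liu \cite{LL} and by Gabber--Li \cite{GL}, who bound crystalline torsion in terms of \'etale torsion, the degree and the ramification. Binda and Saito \cite{BiS} prove a semistable analogue of the equality $\lambda_\dR=\lambda_\cris$ for $e=1$. Our passage from stacks to projective schemes is the method of Godeaux and Serre, in the form used in \cite[\S 2]{BMS1} and \cite{ABM}.

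\medskip

\noindent\textbf{Notation.} We write $\fS=W\llbracket u\rrbracket$ with the Frobenius lift $\varphi(u)=u^p$, and $E\in W[u]$ for the minimal polynomial of $\pi$. Tensor products of complexes are derived. If $R$ is a discrete valuation ring of mixed characteristic $(0,p)$ and $M$ is a finitely generated $R$-module, $\lambda(M)$ is the length of the torsion of $M$ divided by the length of $R/p$. The valuation of an ideal is the least valuation of its elements.

\section{A function on the disc}\label{sec:function}

Let $X$ be smooth and proper over $\cO_K$. Let $R\Gamma_\Delta(X/\fS)$ be its prismatic cohomology relative to $(\fS,(E))$, and set
\[
C(X)=\varphi^*R\Gamma_\Delta(X/\fS).
\]
Consider the three discrete valuation rings
\[
R_\et=\fS_{(p)},\qquad R_\dR=\cO_K\quad(u\mapsto\pi),\qquad R_\cris=W\quad(u\mapsto 0)
\]
over $\fS$. We use the following results of \cite[Thm.~1.8]{BMS1}, \cite[Thm.~1.2]{BMS2} and \cite[Thm.~1.8]{BS}. The complex $C(X)$ is perfect, and its cohomology modules become free after inverting $p$. Its base changes to $R_\dR$ and $R_\cris$ are de Rham and crystalline cohomology. Its base change to an unramified extension of $R_\et$ is the scalar extension of $R\Gamma_\et(X_{\overline K},\Z_p)$. Consequently
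\[
\lambda_{?}=\lambda\bigl(H^i(C(X)\otimes_\fS R_{?})\bigr)\qquad\text{for } ?\in\{\et,\dR,\cris\}.
\]

\begin{lem}\label{lem:ideal}
There is an ideal $J\subset\fS$ such that for every map from $\fS$ to a discrete valuation ring $R$ of mixed characteristic $(0,p)$ we have
\[
\lambda\bigl(H^i(C(X)\otimes_\fS R)\bigr)=\lambda_\et+v(JR).
\]
\end{lem}

\begin{proof}
Represent $C(X)$ by a bounded complex of finite free modules, and let $d\colon C^{i-1}\to C^i$ be its differential. The complex splits after inverting $p$, so $d$ has constant rank $r$ on $\Spec\fS[1/p]$. The cycles are saturated in $C^i\otimes R$. Hence $H^i(C(X)\otimes R)$ has the same torsion as the cokernel of $d\otimes R$. By the theory of elementary divisors its normalized length is $v(IR)$, where $I$ is the ideal of $r\times r$ minors of $d$. Write $I=p^\mu J$ with $J\not\subset(p)$. Taking $R=R_\et$ gives $\mu=\lambda_\et$.
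\end{proof}

For $x\in\overline K$ with $v(x)>0$ we put
\[
g(x)=\min_{a\in J}v(a(x)).
\]
Then $g(0)=\lambda_\cris-\lambda_\et$ and $g(\pi)=\lambda_\dR-\lambda_\et$, and $g$ is invariant under the Galois group of $\overline K$ over $W[1/p]$. The next lemma is a form of the crystal property, compare \cite{AY}.

\begin{lem}\label{lem:constant}
Let $x_0\in\{0,\pi\}$. If $v(x-x_0)\ge\frac1{p-1}$, then $g(x)=g(x_0)$.
\end{lem}

\begin{proof}
Let $S=W$ if $x_0=0$, and let $S$ be the $p$-completed PD-envelope of $\fS$ along $(E)$ if $x_0=\pi$. In both cases $S$ is a $p$-torsion free $\delta$-ring, and evaluation at $x_0$ factors as $\fS\xrightarrow{\iota}S\to\cO_K$. Here $\iota$ is a map of $\delta$-rings and $\varphi\iota(E)$ is $p$ times a unit.

Let $A$ be the $p$-completion of the PD-polynomial algebra $S\langle w\rangle$. Since $w^p=p!\,\gamma_p(w)$, the element
\[
y=\frac{(\iota(u)+w)^p-\iota(u)^p}{p}
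\]
lies in the PD-ideal generated by $w$. In particular it is nilpotent modulo $p$. Extend $\varphi$ to $A$ by $\varphi(\gamma_m(w))=\frac{p^m}{m!}y^m$. This is a Frobenius lift, because $p^m/m!$ and $\gamma_m(w)^p$ are divisible by $p$ for $m\ge1$.

The $W$-algebra map $\iota'\colon\fS\to A$ with $u\mapsto\iota(u)+w$ commutes with $\varphi$, and $\varphi\iota'\equiv\varphi\iota$ modulo $py$. So $\varphi\iota$ and $\varphi\iota'$ are maps of prisms $(\fS,(E))\to(A,(p))$ which induce the same map $\cO_K\to A/p$. Base change for prismatic cohomology \cite[Thm.~1.8]{BS} gives
\[
C(X)\otimes_{\fS,\iota}A\simeq R\Gamma_\Delta(X_{A/p}/A)\simeq C(X)\otimes_{\fS,\iota'}A .
\]
Let $L=K(x)$. By assumption $(x-x_0)^m/m!\in\cO_L$ for all $m$, so $w\mapsto x-x_0$ defines a map $A\to\cO_L$. It turns $\iota$ and $\iota'$ into evaluation at $x_0$ and at $x$. We conclude by Lemma~\ref{lem:ideal}.
\end{proof}

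\section{Comparison of torsion}

We keep the notation of Section~\ref{sec:function} and set $\rho=\frac1{p-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $e\rho\ge1$, hence $c_K\ge h(1/e)=1$.

For the first inequality choose $a=\sum a_nu^n\in J$ with $v(a(\pi))=g(\pi)$. By Lemma~\ref{lem:constant} we have $v(a(x))\ge g(0)$ on the closed disc $v(x)\ge\rho$. The supremum norm on this disc is the Gauss norm, so $v(a_n)+n\rho\ge g(0)$ for all $n$. As $v(a_n)\ge0$ and $e\rho\ge1$, we get
\[
g(\pi)\ge\min_n\Bigl(v(a_n)+\frac ne\Bigr)\ge\frac1{e\rho}\min_n\bigl(v(a_n)+n\rho\bigr)\ge\frac{p-1}e\,g(0).
\]

For the second inequality choose $a\in J$ with $v(a(0))=g(0)$. By Weierstrass preparation, $a$ is a unit times $p^\mu\prod_j(u-\alpha_j)$ with $\alpha_j\in\overline K$ of positive valuation. Then
\begin{equation}\label{eq:zeros}
g(0)=\mu+\sum_jv(\alpha_j).
\end{equation}
Let $\pi'$ be a conjugate of $\pi$. Since $\overline K$ has an infinite residue field, there is an $x$ with $v(x-\pi')=\rho$ and $v(x-\alpha_j)=\min\{v(\pi'-\alpha_j),\rho\}$ for all $j$. Lemma~\ref{lem:constant} and Galois invariance give $g(\pi)=g(x)\le v(a(x))$. Averaging over $\pi'$ yields
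\[
g(\pi)\le\mu+\sum_j\Phi(\alpha_j),\qquad\text{where}\quad \Phi(\alpha)=\frac1e\sum_{\pi'}\min\{v(\pi'-\alpha),\rho\}.
\]
In view of \eqref{eq:zeros} it remains to show $\Phi(\alpha)\le c_Kv(\alpha)$. If $v(\alpha)<1/e$, then $v(\pi'-\alpha)=v(\alpha)$ for all $\pi'$, so $\Phi(\alpha)\le v(\alpha)$. If $v(\alpha)\ge1/e$, let $\pi''$ be a conjugate of $\pi$ nearest to $\alpha$. Then $v(\pi'-\alpha)\le v(\pi'-\pi'')$ for all $\pi'$, so $\Phi(\alpha)\le c_K/e\le c_Kv(\alpha)$.

The last assertion follows from $\lambda_\et\ge0$ and $\frac{p-1}e\le1\le c_K$.
\end{proof}

\begin{rmk}
Fix $t\ge0$ and delete the $t$ longest cyclic summands from each of the three torsion modules. Theorem~\ref{thm:main} also holds for the lengths of what remains: use minors of size $r-t$ in Lemma~\ref{lem:ideal}. The proof applies equally to smooth proper formal schemes.
\end{rmk}

Although $c_K$ is unbounded, the Frobenius gives an upper bound in which $K$ does not appear.

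\begin{prop}
Let $X$ have relative dimension $n$, and let $s$ be the minimal number of generators of the torsion of $H^i_\cris(X_k/W)$. Then
\[
\lambda_\dR\le\lambda_\cris+ns\,(\lambda_\cris-\lambda_\et).
\]
\end{prop}

\begin{proof}
Let $\chi_m\colon\fS\to\cO_K$ be $\varphi^m$ followed by evaluation at $\pi$, and let $T_m$ be the torsion of $H^i(C(X)\otimes_{\chi_m}\cO_K)$. In the notation of Lemma~\ref{lem:ideal}, $s$ is $r$ minus the rank of $d\otimes k$. So $T_0$ is generated by $s$ elements as well.

The Frobenius $\varphi^*C(X)\to C(X)$ has an inverse up to $\varphi(E)^n$ \cite[Cor.~15.5]{BS}, and $v(\chi_m\varphi(E))=1$. Thus multiplication by $p^{nm}$ on $T_0$ factors through $T_m$, and $\lambda(T_0)\le\lambda(T_m)+nms$.

Take $a$ as in \eqref{eq:zeros}. The Newton polygon of $a$ has its vertices at integral heights between $0$ and $g(0)$, so the $v(\alpha_j)$ take at most $g(0)$ different values. Choose $0\le m\le g(0)$ such that $p^m/e$ is not one of them. Applying Frobenius to the coefficients of $a$ does not change the polygon. Hence
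\[
v(\chi_m(a))=\mu+\sum_j\min\{v(\alpha_j),p^m/e\}\le g(0),
\]
and $\lambda(T_m)\le\lambda_\cris$ by Lemma~\ref{lem:ideal}.
\end{proof}

\section{Torsion from cycle classes}\label{sec:cycles}

From now on $k$ is algebraically closed, and $R$ denotes any of the rings $R_\et$, $R_\dR$, $R_\cris$. The stacks in this section are quotients of smooth separated $\cO_K$-schemes of finite type by split tori. For such a stack $\cY$ we define $C(\cY)$ by smooth descent, as in \cite{KP}, and we write $H^*(\cY,R)$ for the cohomology of $C(\cY)\otimes_\fS R$. The complex $C(\cY)$ is derived $(p,u)$-complete, and $C(\cY)\otimes_\fS k$ is the de Rham cohomology of $\cY_k$. The Hodge filtration on the latter is complete, with graded pieces $R\Gamma(\cY_k,\wedge^j\LL)[-j]$, where $\LL$ is the cotangent complex.

We trivialize the Breuil--Kisin twist as an $\fS$-module and use the prismatic Chern classes of \cite[\S\S 7, 9]{BL}. They satisfy the Whitney and projective bundle formulas, and they reduce to the de Rham Chern classes. Moreover $C(\cY\times B\Gm)=C(\cY)[x]$, where $x$ is the first Chern class of the tautological line bundle $\chi$. Let $q$ be a power of $p$.

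\begin{lem}\label{lem:gerbe}
Let $L$ be a line bundle on $\cY$ and let $\cY'\to\cY$ be the gerbe of its $q$-th roots. There is an exact triangle
\[
C(\cY)[x][-2]\xrightarrow{\ c_1(L)-qx\ }C(\cY)[x]\longrightarrow C(\cY').
\]
If $H^j(\cY,R)$ is torsion free for $j<n$, then $H^*(\cY',R)$ agrees with the quotient $H^*(\cY,R)[x]/(c_1(L)-qx)$ in degrees $\le n$.
\end{lem}

\begin{proof}
The stack $\cY'$ is the $\Gm$-torsor over $\cY\times B\Gm$ attached to $\cM=L\otimes\chi^{-q}$. The trivialization of $\cM$ on $\cY'$ gives a map from the cone of $c_1(\cM)$ to $C(\cY')$. By completeness we may check that it is an equivalence on the Hodge cohomology of the special fibres.

The direct image of $\wedge^j\LL_{\cY'_k}$ in $\cY_k\times B\Gm$ is $\bigoplus_{a\in\Z}\cM^a\otimes\mathcal E_j$. Here $\mathcal E_j$ is the extension of $\wedge^{j-1}\LL$ by $\wedge^j\LL$ given by the Hodge Chern class of $\cM$. The inertia group $\Gm$ acts trivially on $\LL$ and with weight $-qa$ on $\cM^a$. So the summands with $a\ne0$ have no cohomology. The summand $a=0$ is the graded piece of the cone. This gives the triangle.

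For the second assertion, looking at the highest power of $x$ shows that multiplication by $c_1(L)-qx$ is injective on elements of degree $<n$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $F$ be a connected smooth projective $\cO_K$-scheme, and let $\cY\to F$ be the gerbe of $q$-th roots of line bundles $L_1,\dots,L_m$ with $m\ge 1$. For every $n\ge1$ there are a projective bundle $\cP\to\cY$, a smooth projective $\cO_K$-scheme $X$ of relative dimension $n$ and a map $X\to\cP$ such that
\[
H^j(\cP,R)\to H^j(X,R)
\]
is bijective for $j<n$ and injective with torsion free cokernel for $j=n$.
\end{lem}

\begin{proof}
Let $\mathcal L_1,\dots,\mathcal L_m$ be the universal roots, let $M>n$, and set
\[
\cP=\PP\bigl((\cO\oplus\mathcal L_1\oplus\dots\oplus\mathcal L_m)^{\oplus M}\bigr),\qquad
B=\PP\bigl((\cO\oplus L_1\oplus\dots\oplus L_m)^{\oplus M}\bigr).
\]
Raising coordinates to the $q$-th power defines $f\colon\cP\to B$. Locally on $F$, the stack $\cP$ is the quotient of a projective space over $F$ by a diagonal action of $\mu_q^m$. Hence $f_*$ is exact, commutes with base change and preserves vector bundles. The coarse space $\overline\cP=\Spec_B f_*\cO$ is finite over $B$. Let $U\subset\cP$ be the locus where none of the $m+1$ blocks of $M$ coordinates vanishes identically. The action is free there, so $U$ is a smooth open subscheme of $\overline\cP$. Its complement has codimension $M$ in each fibre.

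Write $\dim\cP_k=n+c$. Each $\wedge^j\LL$ is represented on $\cP_k$ by a finite complex of vector bundles in degrees $\ge0$. By Serre duality and Serre vanishing on $B_k$, a sufficiently high power $\mathcal H$ of an ample line bundle on $B$ is very ample on $\overline\cP$ and satisfies
\begin{equation}\label{eq:vanishing}
H^l(\cP_k,\wedge^j\LL\otimes\mathcal H^{-a})=0\qquad\text{for } l<n+c,\ j\le n,\ a\ge1 .
\end{equation}
Let $X\subset\overline\cP$ be cut out by $c$ sections of $\mathcal H$ with general reduction. As $M>n$, Bertini's theorem shows that $X_k$ is contained in $U_k$ and is smooth of dimension $n$. So $X\subset U$, and $X$ is smooth and projective over $\cO_K$.

Let $j\le n$. The Koszul resolution of $\cO_{X_k}$ and \eqref{eq:vanishing} show that the fibre of $R\Gamma(\cP_k,\wedge^j\LL)\to R\Gamma(X_k,\Omega^j_{U}|_{X_k})$ lies in degrees $\ge n+1$. They also show that $R\Gamma(X_k,\Omega^j_U|_{X_k}\otimes\mathcal H^{-a})$ lies in degrees $\ge n$ for $a\ge1$. The conormal bundle $N$ of $X_k$ is a sum of copies of $\mathcal H^{-1}$, and there is an exact sequence
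\[
0\to\Gamma^jN\to\dots\to N\otimes\Omega^{j-1}_U|_{X_k}\to\Omega^j_U|_{X_k}\to\Omega^j_{X_k}\to0
\]
involving the divided powers $\Gamma^aN$. It follows that the fibre of $R\Gamma(\cP_k,\wedge^j\LL)\to R\Gamma(X_k,\Omega^j_{X_k})$ lies in degrees $\ge n+1-j$. For $j>n$ this is trivially true.

Let $G$ be the fibre of $C(\cP)\to C(X)$. We have shown that $G\otimes_\fS k$ lies in degrees $\ge n+1$. The complex $G$ is bounded below, and it has finitely generated cohomology modules by Lemma~\ref{lem:gerbe}. Since $\fS$ is regular, a high truncation of $G$ is perfect, and its minimal free resolution lies in degrees $\ge n+1$. Hence $G\otimes_\fS R$ has no cohomology in degrees $\le n$ and has torsion free cohomology in degree $n+1$.
\end{proof}

For an element $t$ of a finite free $R$-module, let $\cont_R(t)\subset R$ be the ideal generated by its coordinates. Recall that for an abelian scheme $Y$ the cohomology of $C(Y)$ is the exterior algebra on the finite free module $H^1(C(Y))$ \cite[\S 4.5]{ALB}.

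\begin{prop}\label{prop:realize}
Let $Y$ be a projective abelian scheme over $\cO_K$ and let $D\ge1$. Let $t\in H^{2D}(C(Y))$ be a $\Z$-linear combination of products of $D$ first Chern classes of line bundles. There is a smooth projective $\cO_K$-scheme $X$ of relative dimension $2D$ such that, for each of the three rings $R$, the torsion of $H^{2D}(X,R)$ is isomorphic to
\[
R\big/\bigl((D-1)!\cont_R(t)+q^DR\bigr).
\]
\end{prop}

\begin{proof}
In the expression for $t$ replace each $c_1(L)$ by $[L]-1$. This gives $\xi\in K_0(Y)$ whose Chern character is $t$ plus terms of higher degree.

Modulo multiples of $[\cO]$, the class $\xi$ is that of a vector bundle. Indeed, any line bundle $L$ is a quotient of some $(L')^{\oplus a}$ with $(L')^{-1}$ globally generated. If $V'$ is the kernel, then $-[L]=[V']-a[L']$. Furthermore $L'$ is a subbundle of a trivial bundle, so $-[L']$ is the class of a vector bundle modulo $[\cO]$. Let $V$ be a vector bundle of rank $n\ge D$ with $[V]\equiv\xi$. As $H^*(Y,R)$ is torsion free, Newton's formulas give
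\[
c_j(V)=0\quad(0<j<D),\qquad c_D(V)=\pm(D-1)!\,t .
\]

Put $m=n-D+1$. Let $F\to Y$ be the scheme of flags $V=V_0\supset\dots\supset V_m$ whose graded pieces $L_1,\dots,L_m$ are line bundles, and let $y_j=c_1(L_j)$. This is a tower of $m$ projective bundles, of which only the last imposes a relation in degrees $\le2D$. That relation is the vanishing of the component of degree $2D$ of $c(V)/\prod_j(1+y_j)$. Thus, in degrees $\le2D$,
\[
H^*(F,R)=H^*(Y,R)[y_1,\dots,y_m]\big/\bigl(c_D(V)+(-1)^Ds_D(y)\bigr),
\]
where $s_D$ is the sum of all monomials of degree $D$.

Let $\cY\to F$ be the gerbe of $q$-th roots of $L_1,\dots,L_m$. We apply Lemma~\ref{lem:gerbe} $m$ times. At each step the cohomology in degrees $<2D$ is free. We get, in degrees $\le 2D$,
\[
H^*(\cY,R)=H^*(Y,R)[x_1,\dots,x_m]\big/\bigl(c_D(V)+(-q)^Ds_D(x)\bigr).
\]
In degree $2D$ this is the quotient of a free module by a single element, whose coordinates generate $(D-1)!\cont_R(t)+q^DR$. So $H^{2D}(\cY,R)$ has the asserted torsion. The lower groups being free, the same holds for any projective bundle over $\cY$. Now apply Lemma~\ref{lem:approx} in dimension $2D$.
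\end{proof}

\section{Line bundles on abelian schemes}

By a \emph{Breuil--Kisin module} we mean a finitely generated $\fS$-module of projective dimension at most one, with a $\varphi$-linear endomorphism whose linearization has cokernel killed by $E$. There is an exact anti-equivalence $G\mapsto M(G)$ from finite flat commutative $\cO_K$-group schemes of $p$-power order to Breuil--Kisin modules killed by a power of $p$; see \cite[\S 2.3]{Kisin}, and \cite{Kim,Lau,Liu} for $p=2$. For an abelian scheme $A$ one has, functorially, $M(A[p^n])=H^1_\Delta(A/\fS)/p^n$ \cite[\S\S 4.5, 5.2]{ALB}.

\begin{lem}\label{lem:linebundles}
Let $M$ and $M'$ be Breuil--Kisin modules which are free over $\fS/p^n$, and let $T_0,\dots,T_s\colon M\to M'$ be morphisms. There are a projective abelian scheme $Y$ over $\cO_K$, line bundles $L_0,\dots,L_s$ on $Y$, and a split injection of $\fS/p^n$-modules
\[
\Hom_\fS(M,M')\to H^2_\Delta(Y/\fS)/p^n
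\]
which sends $T_j$ to $c_1(L_j)$ for all $j$.
\end{lem}

\begin{proof}
Let $f_j\colon G'\to G$ be the corresponding maps of group schemes. By Raynaud's theorem \cite[Thm.~3.1.1]{BBM} there are closed embeddings $G\subset A$ and $G'\subset A'$ into projective abelian schemes. Embed $G'$ into $A''=A'\times A^{s+1}$ by the inclusion and the $f_j$, and put $B=A''/G'$. Multiplication by $p^n$ on $A''$ induces an isogeny $\beta\colon B\to A''$, which restricts to an epimorphism $B[p^n]\to G'$. Let $\tau_j\colon B\to A$ be $\beta$ followed by the projection to the $j$-th copy of $A$. On $p^n$-torsion points $\tau_j$ factors through $f_j$. Therefore $\tau_j^*$ modulo $p^n$ is the composite
\[
H^1_\Delta(A/\fS)/p^n\twoheadrightarrow M\xrightarrow{T_j}M'\hookrightarrow H^1_\Delta(B/\fS)/p^n .
\]
The first map splits over $\fS/p^n$ because $M$ is free. The cokernel of the last map is the module of a finite flat group scheme, so it has no $u$-torsion. It has finite projective dimension over $\fS/p^n$, hence is free by the Auslander--Buchsbaum formula. So the last map splits too.

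Let $Y=B\times A^\vee$, and let $L_j$ be the pullback of the Poincar\'e bundle along $\tau_j\times\mathrm{id}$. The Chern class of the Poincar\'e bundle lies in $H^1_\Delta(A/\fS)\otimes H^1_\Delta(A^\vee/\fS)$. It is a perfect duality, as one checks in the de Rham cohomology of the special fibre \cite[\S 5.1]{BBM}. It thus identifies $\Hom_\fS(H^1_\Delta(A/\fS),H^1_\Delta(B/\fS))$ with a K\"unneth summand of $H^2_\Delta(Y/\fS)$, and under this identification $\tau_j^*$ becomes $c_1(L_j)$.
\end{proof}

\section{Examples}

Let $T\colon M\to M'$ be a single morphism as in Lemma~\ref{lem:linebundles}. Let $I\subset\fS$ be generated by $p^n$ and the matrix entries of $T$. Apply Proposition~\ref{prop:realize} with $D=1$ and $q=p^n$. Taking into account the Frobenius twist in $C(Y)$, we obtain a smooth projective surface $X$ over $\cO_K$ with
\begin{equation}\label{eq:surface}
H^2(X,R)_{\mathrm{tors}}\cong R/\varphi(I)R .
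\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Let $M$ and $M'$ be free of rank one over $k\llbracket u\rrbracket$, with bases $y$ and $y'$ such that $\varphi(y)=u^{p-1}y$ and $\varphi(y')=y'$. Then $T(y)=uy'$ defines a morphism of Breuil--Kisin modules, and $\varphi(I)=(p,u^p)$. As $e\ge p$, the three lengths in \eqref{eq:surface} are $\ell_\et=0$, $\ell_\dR=p$ and $\ell_\cris=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
Put $\epsilon=1-u^{p-1}$, and let $K$ be defined by the Eisenstein polynomial $E=u^{2p}-p\epsilon^2$. Let $\varpi^2=p$ and consider $\fS\otimes_{\Z_p}\Z_p[\varpi]$ with the semilinear endomorphism $(u^p-\epsilon\varpi)\cdot(\varphi\otimes1)$, again written $\varphi$. Let $N$ be the free $\fS$-submodule with basis $y_1=u+\varpi$, $y_2=p$. One computes
\[
\varphi(y_1)=u^{2p-1}y_1-\epsilon y_2,\qquad\varphi(y_2)=-p\epsilon y_1+uy_2 .
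\]
The determinant of this matrix is $E$, so $N$ is a Breuil--Kisin module. Multiplication by $p\varpi$ commutes with $\varphi$ and preserves $N$:
\[
p\varpi\,y_1=pu\,y_1+(p-u^2)\,y_2,\qquad p\varpi\,y_2=p^2y_1-pu\,y_2 .
\]
Let $T$ be the induced endomorphism of $N/p^2$. Then
\[
\varphi(I)=(p^2,\ pu^p,\ p-u^{2p}).
\]
This ideal generates $R_\et$, and it generates $(p)$ in $R_\cris$. In $\cO_K$ we have
\[
p-\pi^{2p}=p\,\pi^{p-1}(2-\pi^{p-1}).
\]
So \eqref{eq:surface} gives $\ell_\dR=3p-1$ for odd $p$ and $\ell_\dR=6$ for $p=2$.
\end{proof}

\begin{rmk}
The module $N$ belongs to a $p$-divisible group of height two with an action of $\Z_p[p\sqrt p]$, a quasi-canonical lifting in the sense of Gross \cite{Gross}. The endomorphism $p\sqrt p$ is divisible exactly by $p$ on its crystalline realization, and almost by $p^{3/2}$ on its de Rham realization.
\end{rmk}

For part (3) let $e\ge2p$ and $b=\lfloor\frac{e+2}{p+1}\rfloor$. Then $b\ge2$ and $pb\le(p+1)b-2\le e$. We first construct two Chern classes whose ratio is approximately the coordinate on the disc.

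\begin{lem}\label{lem:coordinate}
Let $z_2,\dots,z_s\in k$. There are a projective abelian scheme $Y$ and first Chern classes of line bundles $t_0,\dots,t_s\in H=H^2(C(Y))$ with the following properties.
\begin{enumerate}
\item[(a)] $t_0\ne0$ in $H\otimes k$, and $t_0,t_1$ are linearly independent in $H\otimes k(\!(u)\!)$.
\item[(b)] $t_1\equiv u^pt_0$ modulo $(p,u^{pb})H$.
\item[(c)] $t_j\equiv[z_j^p]\,t_0$ modulo $(p,u)H$ for $j\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z_1=u$, $b_1=b$, $b_j=1$ for $j\ge2$, and $a=pb-1$. Let $M$ and $M'$ be free over $k\llbracket u\rrbracket$ with bases $y$ and $y_0,\dots,y_s$. Set $\varphi(y)=u^ay$, $\varphi(y_0)=u^ay_0$ and
\[
\varphi(y_j)=u^{a-pb_j}\bigl(u^{b_j}y_j+(z_j-z_j^p)\,y_0\bigr)\qquad(j\ge1).
\]
The coefficients are integral, because $u$ divides $z_1-z_1^p$ and $a\ge p$. The image of the linearization contains $u^ay_0$. Multiplying $\varphi(y_1)$ by $u^{pb-1}$, we see that it contains $u^{a+b-1}y_1$. Multiplying $\varphi(y_j)$ by $u^p$, we see that it contains $u^{a+1}y_j$ for $j\ge2$. All these exponents are at most $(p+1)b-2\le e$. So $M$ and $M'$ are Breuil--Kisin modules. The maps
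\[
T_0(y)=y_0,\qquad T_j(y)=z_jy_0+u^{b_j}y_j\quad(j\ge1)
\]
commute with $\varphi$. Apply Lemma~\ref{lem:linebundles} and pull back along $\varphi$.
\end{proof}

We want to evaluate a polynomial in the ratios $t_j/t_0$. Cup products on $Y$ would introduce factorials, so we use tensor products instead. Let $d+1$ be a power of $p$. By Lucas' theorem the numbers $\binom dm$ with $0\le m\le d$ are prime to $p$. Let $H$ be a module over a $\Z_{(p)}$-algebra and fix $t_0\in H$. For $w\in H$ let $\sigma_m(w)\in H^{\otimes d}$ be the sum of the $\binom dm$ pure tensors having $m$ factors $w$ and $d-m$ factors $t_0$. For a polynomial $P=\sum P_{m_1\dots m_s}Z_1^{m_1}\cdots Z_s^{m_s}$ of degree $\le d$ in each variable define its polarization
\[
P[w_1,\dots,w_s]=\sum P_{m_1\dots m_s}\bigotimes_{j=1}^s\binom d{m_j}^{-1}\sigma_{m_j}(w_j)\ \in H^{\otimes ds}.
\]

\begin{claim}\label{claim:polar}
Suppose $t_j=\zeta_jt_0+\epsilon_jw_j$ for scalars $\zeta_j,\epsilon_j$, and let $P'$ be obtained from $P$ by the substitution $Z_j\mapsto\zeta_j+\epsilon_jZ_j$. Then $P[t_1,\dots,t_s]=P'[w_1,\dots,w_s]$.
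\end{claim}

\begin{proof}
It suffices to treat $P=Z^m$. We have
\[
\sigma_m(\zeta t_0+\epsilon w)=\sum_l\binom{d-l}{m-l}\zeta^{m-l}\epsilon^l\sigma_l(w),
\]
and $\binom{d-l}{m-l}\big/\binom dm=\binom ml\big/\binom dl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(3)]
Let $Q(Z)=\prod_{\pi'}(Z-\pi'^p)\in W[Z]$. As $Q\equiv Z^e$ modulo $p$, we can write
\[
Q(Z)\equiv Z^e+\sum_{j=2}^sp^{\nu_j}[a_j]\,Z^{m_j}\pmod{p^{e+1}}
\]
with $a_j\in k$, $\nu_j\ge1$ and $m_j<e$. Choose $n$ so large that $(\zeta+\pi Z)^{p^n}\equiv\zeta^{p^n}$ modulo $p^{e+1}$ in $\cO_K[Z]$ for all $\zeta\in\cO_K$. Define $z_j\in k$ by $z_j^{p^{n+1}}=a_j$, and put
\[
P=Z_1^e+\sum_{j=2}^sp^{\nu_j}Z_j^{p^n}Z_1^{m_j}\in\Z[Z_1,\dots,Z_s].
\]
Take $Y$ and $t_0,\dots,t_s$ from Lemma~\ref{lem:coordinate}. Choose $d\ge\max\{e,p^n\}$ with $d+1$ a power of $p$, and set $D=ds$ and
\[
t=P[t_1,\dots,t_s]\in H^{\otimes D}.
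\]
By the K\"unneth formula $H^{\otimes D}$ is a direct summand of $H^{2D}(C(Y^D))$. After multiplication by an integer prime to $p$, the class $t$ is of the form required in Proposition~\ref{prop:realize}. We compute its content over the three rings.

Over $R_\et$, the class $t$ is congruent modulo $p$ to a unit times $\sigma_e(t_1)\otimes t_0^{\otimes(D-d)}$. This is nonzero by (a), so $v(\cont_{R_\et}(t))=0$.

Over $R_\cris$, properties (b) and (c) give $t_1=pw_1$ and $t_j=[z_j^p]t_0+pw_j$ for $j\ge2$. By Claim~\ref{claim:polar} and the choice of $n$, the class $t$ is congruent modulo $p^{e+1}$ to the polarization of
\[
Q(pZ_1)=\prod_{\pi'}(pZ_1-\pi'^p).
\]
Since $v(\pi'^p)=p/e<1$, the constant coefficient has valuation $p$ and all others have larger valuation. The constant coefficient multiplies $t_0^{\otimes D}$, which is nonzero modulo $p$ by (a). As $p<e+1$, we get $v(\cont_{R_\cris}(t))=p$.

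Over $R_\dR$, the element $\pi^{pb}$ divides $p$. So $t_1=\pi^pt_0+\pi^{pb}w_1$ and $t_j=[z_j^p]t_0+\pi w_j$ for $j\ge2$. Now $t$ is congruent modulo $p^{e+1}$ to the polarization of
\[
Q(\pi^p+\pi^{pb}Z_1)=\prod_{\pi'}\bigl(\pi^p-\pi'^p+\pi^{pb}Z_1\bigr).
\]
We have $\pi^p-\pi'^p\equiv(\pi-\pi')^p$ modulo $p$, and $pb/e\le1$. Hence both coefficients of the factor indexed by $\pi'$ have valuation at least $p\cdot\min\{v(\pi-\pi'),b/e\}$. Since $p\,h(b/e)\le pb<e+1$, we conclude that $v(\cont_{R_\dR}(t))\ge p\,h(b/e)$.

Apply Proposition~\ref{prop:realize} with $q$ large. In degree $2D$ the resulting scheme has
\[
\lambda_\et=v((D-1)!),\qquad\lambda_\cris=\lambda_\et+p,\qquad\lambda_\dR\ge\lambda_\et+p\,h(b/e).
\]
Finally $h(b/e)>h(1/e)=1$, because $b\ge2$.
\end{proof}

\end{document}
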